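# Exact structure of saturated linear and nonlinear photonic lattices in anisotropic photorefractive media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the refractive index that a two-dimensional lattice wave induces in a biased photorefractive crystal at strong saturation. In the full anisotropic model, and for any real periodic wave with closed nodal cells, linear or self-trapped, we prove that the index change collapses onto walls along the nodal lines. A chessboard lattice at an angle $\theta$ to the $c$-axis becomes the sum of two Kronig–Penney lattices with weights $\cos^2\theta$ and $\sin^2\theta$. This fixes its real space and Fourier space responses and gives the exact angle at which a complete band gap opens above the first band.

## I. Introduction

A periodic light pattern in a biased photorefractive crystal writes a reconfigurable photonic lattice [1]. The writing wave propagates almost linearly if it is ordinarily polarized. If it is extraordinarily polarized, it must be a mode of the lattice that it induces. Such self-trapped waves with a chessboard phase were computed and observed by Desyatnikov *et al.* [2,3]. Their simulations of the anisotropic Zozulya–Anderson model [4] showed that, at strong saturation, the waveguides of the square pattern fuse into stripes while those of the diamond pattern stay separate.

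Terhalle *et al.* [5] examined these two orientations with a guided plane wave and with Brillouin zone spectroscopy [6]. Both methods showed an effectively one-dimensional nonlinear square lattice and a two-dimensional diamond lattice. Later work treated polarization anisotropy [7], triangular patterns [8] and other bias directions [9], and calibrated the index change assuming a sinusoidal profile [10,11]. The Cauchy problem and solitary waves of the model have been studied mathematically [12]. To our knowledge, however, the saturated two-dimensional index has only been measured or simulated, case by case.

Here we derive it in closed form, for every orientation and bias strength. We first prove a structure theorem for general lattice waves. It reduces the space-charge problem to a resistor network, in the spirit of network approximations for high-contrast conductors [13]. We then apply it to the square, diamond and tilted patterns.

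## II. Model

Let $\mathbf c$ be the unit vector along the $c$-axis and the bias. The lattice wave has a real profile $A$, with $A(\mathbf r+\mathbf R)=\pm A(\mathbf r)$ for all lattice vectors $\mathbf R$. We write $\langle\cdot\rangle$ for the average over a period and $\|f\|^2=\langle|f|^2\rangle$, and normalize $\|A\|=1/2$. The intensity is $IA^2$ in units of the dark irradiance.

In the drift-dominated steady state [2,4], the electric field $\nabla u$, in units of its mean value $E_0$, obeys
$$\nabla\cdot(\sigma\nabla u)=0,\qquad \sigma=1+IA^2,\tag{1}$$
where $u-\mathbf c\cdot\mathbf r$ is periodic with zero mean. An extraordinarily polarized wave obeys
$$i\partial_z\psi=H\psi,\qquad H=-\Delta+\Gamma V,\qquad V=\mathbf c\cdot\nabla u.\tag{2}$$
The index change is proportional to $-V$. For the transverse length unit $x_0$, the coupling is $\Gamma=(2\pi x_0/\lambda)^2n_e^4r_{33}E_0>0$.

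A lattice is *linear* if $-\Delta A=\mu A$ and *nonlinear* if $HA=\mu A$. Its *cells* are the connected components of $\{A\ne0\}$. The nodal set of a linear wave consists, per period, of finitely many smooth edges meeting at finitely many vertices, and $\nabla A\neq0$ on the edges [14].

Equation (1) states that $u$ minimizes $\langle\sigma|\nabla U|^2\rangle$ among all $U$ with $U-\mathbf c\cdot\mathbf r$ periodic. We call the minimum $W$. Since $\langle|\nabla u|^2\rangle\ge1$ and $U=\mathbf c\cdot\mathbf r$ is admissible,
$$\|VA\|^2\le\|A\nabla u\|^2\le (W-1)/I\le\|A\|^2.\tag{3}$$

Below, $C$ denotes constants independent of $I$, and $H^1$, $H^2$ are the Sobolev spaces. If the periods vary along a sequence, functions are compared in lattice coordinates. The metric and $\mathbf c$ then change by $o(1)$, which affects none of the estimates.

## III. Saturated lattices

**Theorem 1.** *Consider a sequence of linear or nonlinear lattices with $I\to\infty$, fixed $\Gamma$, bounded $\mu$, converging period lattices, and cells of diameter at most $D$. Along a subsequence the following hold.*

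*(a) $A$ converges in $H^2$ to a linear wave $A_0$ with bounded cells $\Omega_j$.*

*(b) $u$ converges in every $L^p$, $p<\infty$, to a function $u_\infty$ with a constant value $u_j$ on each $\Omega_j$. Hence, as a distribution,*
$$V\to V_\infty=\sum_{\rm edges}(u_k-u_j)\,(\mathbf c\cdot\mathbf n_{jk})\,\delta_{jk},\tag{4}$$
*where $\delta_{jk}$ is the line measure on the common boundary of $\Omega_j$ and $\Omega_k$, and the normal $\mathbf n_{jk}$ points into $\Omega_k$.*

*(c) Fix points $\mathbf r_j\in\Omega_j$ periodically. Suppose that distinct $\mathbf r_j$ lie in distinct cells of $A$, as they do for a fixed linear wave. Then the $u_j$ are determined, up to a constant, by Kirchhoff's law*
$$\sum_k g_{jk}(u_k-u_j)=0,\qquad g_{jk}=\int_{\partial\Omega_j\cap\partial\Omega_k}|\nabla A_0|\,dl,\tag{5}$$
*and the shift rule that translating a cell by $\mathbf R$ adds $\mathbf c\cdot\mathbf R$ to its value.*

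*(d) On Bloch waves, $H$ converges to $-\Delta+\Gamma V_\infty$ in the norm resolvent sense. Each band converges uniformly over the Brillouin zone, and the output of each plane wave probe converges in mean square.*

The proof has five steps.

*Step 1: the nodal lines block the current.* Put
$$\eta=\frac2\pi\arctan(\sqrt I|A|),\qquad \nu=\frac{\sqrt I\,|\nabla A|^2}{\sigma}=\nabla\arctan(\sqrt IA)\cdot\nabla A .$$
The inequality $\sin t\ge2t/\pi$ on $[0,\pi/2]$ and an integration by parts give
$$\sigma(1-\eta)^2\le1,\qquad \sigma\eta^2\le IA^2,\qquad \langle\nu\rangle\le\frac\pi2\|\Delta A\|.\tag{6}$$

Let $v$ be constant on each cell of $A$ and obey the shift rule. Let $m$ be smooth, with $m-\mathbf c\cdot\mathbf r$ periodic and $v-m$ bounded. Because $\eta$ vanishes where $v$ jumps, $U=m+(v-m)\eta$ is admissible. Its gradient is $(1-\eta)\nabla m+(v-m)\nabla\eta$, so
$$\sqrt W\le\max|\nabla m|+\frac2\pi I^{1/4}\langle(v-m)^2\nu\rangle^{1/2}.\tag{7}$$
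Take $m=\mathbf c\cdot\mathbf r$, and let $v$ be the value of $m$ at one point of each cell. Then $|v-m|\le D$, and
$$\sqrt W\le1+D\,\big(2\sqrt I\,\|\Delta A\|/\pi\big)^{1/2}.\tag{8}$$

*Step 2: the self-action disappears.* By (3), $\|\Delta A\|\le(|\mu|+\Gamma)/2$. Thus (8) gives $W\le C\sqrt I$, and a second use of (3) gives
$$\|\Delta A+\mu A\|\le CI^{-1/4}.\tag{9}$$
Along a subsequence, $\mu\to\mu_0$ and $A\to A_0$ in $L^2$. By (9) the convergence holds in $H^2$, hence uniformly, and $-\Delta A_0=\mu_0A_0$. Any compact path in a cell of $A_0$ eventually lies in a cell of $A$. The cells of $A_0$ therefore have diameter at most $D$, which proves (a).

*Step 3: the potential stays bounded.* This bound uses only $A\to A_0$ in $H^2$ and $W\le C\sqrt I$. Consider lines parallel to one basic period. By Sard's theorem and compactness, there is a closed strip of such lines on which $A_0$ has only simple zeros.

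For each $I$, Fubini's theorem and Chebyshev's inequality supply a line in this strip with two properties. First, $\int\sigma|\nabla u|^2dl\le CW$ over a period. Second, the restriction of $A-A_0$ is $o(1)$ in $H^2$, hence in $C^1$. On this line $A$ has a bounded number of zeros per period, with slopes bounded below, and is bounded away from zero elsewhere. Thus $\int dl/\sigma\le CI^{-1/2}$, and
$$\int|\nabla u|\,dl\le\Big(\int\sigma|\nabla u|^2dl\int\frac{dl}\sigma\Big)^{1/2}\le C .$$

Do the same for the second period. The two lines and their translates enclose a period parallelogram on whose boundary $u$ has bounded oscillation. The maximum principle [15] now gives
$$|u-\mathbf c\cdot\mathbf r|\le C.\tag{10}$$
By (3), $\nabla u\to0$ in $L^2$ on compact subsets of each $\Omega_j$. A subsequence of $u$ therefore converges almost everywhere to a constant on each cell. With (10), this proves (b).

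*Step 4: the network.* Let $S$ be the area of a period and let $\mathcal E(v)=\sum g_{jk}(v_j-v_k)^2$, summed over adjacent pairs of cells in one period. Take a smooth $\xi\ge0$ supported near the interior of one edge, with $A_0>0$ on the side $\Omega_j$. Integration by parts gives
$$\int\xi\nabla A\cdot\nabla u=-\int u\,\nabla\cdot(\xi\nabla A)\to(u_j-u_k)\int_{\rm edge}\xi|\nabla A_0|\,dl,$$
$$\int\xi^2\nu=-\int\arctan(\sqrt IA)\,\nabla\cdot(\xi^2\nabla A)\to\pi\int_{\rm edge}\xi^2|\nabla A_0|\,dl .$$
By the Cauchy–Schwarz inequality,
$$\Big(\int\xi\nabla A\cdot\nabla u\Big)^2\le I^{-1/2}\int_{{\rm supp}\,\xi}\sigma|\nabla u|^2\int\xi^2\nu .$$
We choose disjoint supports for different edges, sum the resulting lower bounds, and let $\xi\to1$ on the edges. This gives $\liminf SW/\sqrt I\ge\mathcal E(u_\infty)/\pi$.

For the converse, take any values $v_j$ obeying the shift rule. Assign $v_j$ to the cell $\Omega_j^I$ of $A$ containing $\mathbf r_j$, and treat any remaining cells as in Step 1. By hypothesis, the indicator of $\Omega_j^I$ tends to that of $\Omega_j$ almost everywhere. The same integration by parts, now over $\Omega_j^I$, yields
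$$\int_{\Omega_j^I}(v_j-m)^2\nu\to\frac\pi2\int_{\partial\Omega_j}(v_j-m)^2|\nabla A_0|\,dl .$$
The remaining cells have total area $o(1)$ per period, so on them $\int\nu\le\frac\pi2\int|\Delta A|\to0$.

Insert these limits in (7), and then let $m$ approach $(v_j+v_k)/2$ in mean square on each edge. This gives $\limsup SW/\sqrt I\le\mathcal E(v)/\pi$. Hence $u_\infty$ minimizes $\mathcal E$, which is (5), and
$$W/\sqrt I\to\mathcal E(u_\infty)/(\pi S).\tag{11}$$
The network is connected, so the minimizer is unique up to a constant.

*Step 5: the probe.* For any Bloch wave $\psi$, Sobolev's inequality gives
$$|\langle(V-V_\infty)|\psi|^2\rangle|=|\langle(u-u_\infty)\,\mathbf c\cdot\nabla|\psi|^2\rangle|\le C\|u-u_\infty\|_{L^4}\|\psi\|_{H^1}^2 .$$
In the same way, (10) gives
$$|\langle V|\psi|^2\rangle|\le\|\psi\|^2+C\|\psi\|\,\|\nabla\psi\|.\tag{12}$$
After adding a constant, the quadratic forms of $H$ are thus uniformly equivalent to the squared $H^1$ norm and converge in norm, uniformly over the Brillouin zone. This implies norm resolvent convergence and strong convergence of $e^{-izH}$ [16]. The bands converge by the min-max principle. ∎

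As an example, take the triangular wave $A\propto\prod_{j=1}^3\sin(\mathbf n_j\cdot\mathbf r)$, with unit vectors $\mathbf n_j$ at $120^\circ$ to each other. All $g_{jk}$ are equal, so (5) is solved by the values of $\mathbf c\cdot\mathbf r$ at the centroids of the triangles. In terms of the comb of unit mean,
$$K(X)=\pi\sum_{n\in\mathbb Z}\delta(X-n\pi),$$
we obtain $V_\infty=\frac23\sum_j(\mathbf c\cdot\mathbf n_j)^2K(\mathbf n_j\cdot\mathbf r)$.

We now turn to the chessboard waves of Refs. [2,3,5]. Let $X=\mathbf p_1\cdot\mathbf r$ and $Y=\mathbf p_2\cdot\mathbf r$, with unit vectors $\mathbf p_{1,2}$, and let $A$ change sign when $X$ or $Y$ increases by $\pi$. For nonlinear lattices we allow a small shear $s=\mathbf p_1\cdot\mathbf p_2$. At $s=0$ we write $\mathbf c=\mathbf p_1\cos\theta+\mathbf p_2\sin\theta$. The square pattern has $\theta=0$ and the diamond pattern has $\theta=\pi/4$.

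**Theorem 2.** *Fix any $\Gamma$ and $\theta$, and let $I\to\infty$. Consider the linear lattice $\sin X\sin Y$, or any nonlinear chessboard lattices with uniformly bounded cells, $s\to0$ and $\limsup\mu<10$. Then, up to translations, $A\to\sin X\sin Y$, and Theorem 1(b,d) holds with*
$$\boxed{V_\infty=\cos^2\theta\;K(X)+\sin^2\theta\;K(Y).}\tag{13}$$
*Such nonlinear lattices exist for all sufficiently large $I$.*

*Proof.* By (3), $\mu\ge-\Gamma$, so Theorem 1 applies. The only chessboard eigenvalue of $-\Delta$ below $10$ is $2$. After a translation, any limit is therefore $A_0=a\cos(X-Y)-b\cos(X+Y)$ with $a,b\ge0$.

If $a\ne b$, then $A_0$ has no zero on some diagonal line, and a cell is unbounded. Hence $A_0=\sin X\sin Y$. Its cells are lattice translates of each other, so the shift rule alone fixes the jumps of $u_\infty$ as $\pi\cos\theta$ and $\pi\sin\theta$. Equation (4) then gives (13), independently of the subsequence. Existence is proved in the Appendix. ∎

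The limit $\mu\to2$ agrees with the edge of the existence band reported in Ref. [2].

## IV. Square pattern

At $\theta=0$, Eq. (13) reads $V_\infty=K(X)$. The saturated square lattice is thus exactly one-dimensional, although the light pattern has fourfold symmetry.

In real space, a normally incident plane wave leaves the crystal with no modulation along $Y$. In Fourier space, $k_Y$ is conserved and the scattering probabilities do not depend on it. Only the Bragg lines perpendicular to $\mathbf c$ remain, which are the dominant lines seen in Ref. [5].

For the linear lattice we can also control the approach to this limit. Let $u^{(0)}$ solve (1) for $A=\sin X\sin Y$ and $\theta=0$. It is odd in $X$ and even in $Y$. On the quarter cell $0\le X,Y\le\pi/2$ we claim that, *at every intensity*,
$$0\le\frac\pi2-u^{(0)}\le F(A)\cos X,\tag{14}$$
where
$$F(A)={\rm arccot}(\sqrt IA)+\frac1{\sqrt I}\Big(1+\frac14\ln\frac{1+I}{1+IA^2}\Big).$$

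By symmetry, $u^{(0)}=X$ on $X=0,\pi/2$, and $\partial_Yu^{(0)}=0$ on $Y=0,\pi/2$. The left inequality follows from the maximum principle. For the right one, direct differentiation gives
$$\nabla\cdot\big(\sigma\nabla(F\cos X)\big)=\cos X\,\big[(\sigma F')'|\nabla A|^2-4A\sigma F'-(1+3IA^2)F\big],$$
where primes denote $d/dA$ and $\sigma F'=-\sqrt I(1+A/2)$. We use
$$|\nabla A|^2=\sin^2X+\sin^2Y-2A^2\ge2A-2A^2$$
and ${\rm arccot}\,t\ge3t/(1+3t^2)$. The bracket is then at most
$$\sqrt I\,(3A+3A^2)-3\sqrt IA-(1+3IA^2)/\sqrt I=-1/\sqrt I .$$
Moreover, $F\cos X$ is at least $\pi/2$ at $X=0$, vanishes at $X=\pi/2$, and has a nonnegative outward derivative on the other two sides. It is therefore a supersolution, which proves (14).

Since $F\le\min\{\pi/2,\,1/(\sqrt IA)\}+I^{-1/2}(1-\frac12\ln A)$, integration gives
$$\langle|u^{(0)}-u_\infty|\rangle=O(I^{-1/2}\ln^2I).\tag{15}$$

## V. Diamond and tilted patterns

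For the linear lattice, the angular law in (13) holds in Fourier space even before saturation. Equation (1) is linear in the bias, so
$$u=\cos\theta\;u^{(0)}(X,Y)+\sin\theta\;u^{(0)}(Y,X).$$
Let $V_{mn}=\langle Ve^{-2i(mX+nY)}\rangle$ be the Bragg amplitudes. The $Y$-derivatives of periodic functions do not contribute to $V_{m0}$, and neither do functions odd in $Y$. Hence, for $m\neq0$,
$$V_{m0}=f_m\cos^2\theta,\qquad V_{0m}=f_m\sin^2\theta,\qquad f_m=\langle\partial_Xu^{(0)}\cos2mX\rangle .$$
On the quarter cell $\nabla\cdot(\sigma\nabla X)=\partial_X\sigma\ge0$, so $u^{(0)}>X$ in its interior. It follows that $f_1=2\langle(u^{(0)}-X)\sin2X\rangle>0$. Therefore, at every intensity,
$$V_{01}/V_{10}=\tan^2\theta.\tag{16}$$

By (15), each $V_{mn}$ approaches its limit with an error $O(I^{-1/2}\ln^2I)$. The power of $I$ is optimal. Indeed, (1) gives $W=\langle\sigma V\rangle$, so (11) with $g_{jk}=2$ yields $\langle VA^2\rangle\sim(2/\pi)I^{-1/2}$. This is a finite combination of Bragg amplitudes whose limiting value is zero.

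At saturation, linear and nonlinear lattices share the separable probe operator
$$h_X(\Gamma\cos^2\theta)+h_Y(\Gamma\sin^2\theta),\qquad h_X(\alpha)=-\partial_X^2+\alpha K(X).$$
In real space, the guided wave is a product of two one-dimensional patterns. In Fourier space, every diffraction probability factorizes, and all oblique Bragg amplitudes ($mn\neq0$) vanish. For the diamond pattern the two factors coincide, so the index regains full fourfold symmetry despite the anisotropy of the crystal.

The band edges of $h(\alpha)$ are those of Kronig and Penney [17]. Its first band is $[e_0,1]$ and its second begins at $e_1$. Here $e_j=\kappa_j^2$, with $0\le\kappa_0<1\le\kappa_1<2$ and
$$\kappa_0\tan\frac{\pi\kappa_0}2=-\kappa_1\cot\frac{\pi\kappa_1}2=\gamma,\qquad\gamma=\frac{\pi\alpha}2.\tag{17}$$

**Theorem 3.** *Let $0\le\theta\le\pi/4$, and let $\Gamma_c\approx0.845$ be the root of $e_0(\Gamma/2)+e_1(\Gamma/2)=2$. The saturated lattice has a complete gap above its first band if and only if $\Gamma>\Gamma_c$ and $\theta>\theta_c$, where $\theta_c$ is the unique zero of*
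$$G(\theta)=e_1(\Gamma\sin^2\theta)+e_0(\Gamma\cos^2\theta)-2.\tag{18}$$
*The gap then has width $G(\theta)$, which is largest for the diamond pattern. As $\Gamma\to\infty$, $\theta_c\sim2/(\pi\Gamma)$.*

*Proof.* Differentiating (17) gives, for both edges,
$$\frac{de_j}{d\alpha}=\frac{2e_j}{e_j+\gamma^2+2\gamma/\pi}.$$
The right side increases with $e_j$ and decreases with $\gamma$. Hence $e_1'(\alpha)>e_0'(\alpha')>0$ whenever $0<\alpha\le\alpha'$.

The first two-dimensional band ends at $2$. The second begins at the smaller of the two sums $e_0+e_1$ formed from the two factors. Since $e_1-e_0$ increases with $\alpha$, this sum is $G+2$. The same derivative inequality shows that $G$ increases strictly with $\theta$. Now $G(0)=e_0(\Gamma)-1<0$, while $G(\pi/4)$ increases with $\Gamma$ from $-1$ to $3$. This proves the criterion.

Finally, (17) gives $1-e_0\sim8/(\pi^2\alpha)$ for large $\alpha$ and $e_1-1\sim2\alpha$ for small $\alpha$. Thus $2\Gamma\theta_c^2\sim8/(\pi^2\Gamma)$. ∎

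By Theorem 1(d), the gap is open at all sufficiently large intensities if $G>0$, and the two bands overlap if $G<0$.

As an illustration, take the values of Ref. [5]: a period $\pi x_0=22\,\mu$m, $\lambda=532$ nm and $E_0=1$ kV/cm. With nominal material constants $n_e=2.33$ and $r_{33}=235$ pm/V, we have $\Gamma\approx4.7$, and (18) gives $\theta_c\approx7.5^\circ$. A small rotation of the saturated square pattern therefore suffices to open a two-dimensional gap.

## VI. Conclusions

We have derived the saturated index of linear and self-trapped lattices with closed nodal cells. For chessboard waves, the observed contrast between the square and diamond patterns consists of the two endpoints of the single law (13). This law also determines the guided wave, the Bragg scattering and the bands at every intermediate angle.

Linear and nonlinear lattices have the same limit. The difference between them reported for the square pattern in Ref. [5] must therefore come from finite saturation or from effects outside Eqs. (1) and (2).

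The results concern the periodic, steady-state drift model, with $E_0$ the mean field in the illuminated region. In a real crystal, diffusion and the finite trap density will eventually limit the sharpness of the walls. The rate (15) is proved for linear lattices only, and we have not addressed stability.

## Appendix: Existence of the nonlinear lattices

We work with real chessboard functions that are even under $\mathbf r\to-\mathbf r$. Multiplication by $V$ preserves this class. Put $A_0=\sin X\sin Y$, $B_0=\cos X\cos Y$ and
$$A=A_0+\beta B_0+w,\qquad \beta=-w(0),$$
with $w$ orthogonal to $A_0$ and $B_0$. Then $A$ vanishes at all vertices $(X,Y)\in\pi\mathbb Z^2$. In (1) we replace $I$ by $I/(4\|A\|^2)$ and normalize $A$ at the end.

Write $VA=aA_0+bB_0+N$, with $N$ orthogonal to $A_0$ and $B_0$. Since $\Delta=\partial_X^2+\partial_Y^2+2s\,\partial_X\partial_Y$, the equation $HA=\mu A$ becomes
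$$\mu-2=\Gamma a-2s\beta,\qquad 2s=\Gamma b-(\mu-2)\beta,\qquad w=\Gamma(\Delta+\mu)^{-1}N.\tag{19}$$
We read (19) as a fixed point problem on the convex set
$$\|w\|_{H^2}+|s|+|\mu-2|\le\varepsilon.$$
For small $\varepsilon$ the inverse is uniformly bounded from $L^2$ to $H^2$, because $-\Delta\ge10(1-|s|)$ on the complement of $A_0$ and $B_0$.

*Energy bound.* Let $\rho$ be the distance to the nearest vertex. The embedding $H^2\subset C^{1/2}$ gives $|A-A_0|\le C\varepsilon\rho^{1/2}$.

On each positive cell of $A_0$, let $v_+$ equal the value of $\mathbf c\cdot\mathbf r$ at its center. Extend these constants into the negative cells, interpolating along their diagonals in sectors of fixed opening. Then $|\nabla v_+|\le C/\rho$, and $\nabla v_+\ne0$ only where $A_0\le-\rho^2/C$. Define $v_-$ from $v_+$ by a shift of one period, using the shift rule.

Take $U=\mathbf c\cdot\mathbf r+(v_\pm-\mathbf c\cdot\mathbf r)\eta$ on $\{\pm A\ge0\}$. Compared with Step 1, its gradient has the extra term $\eta\nabla v_\pm$. This term is nonzero only where $A$ and $A_0$ have opposite signs and $|A_0|\ge\rho^2/C$. There $|A|\le C\varepsilon\rho^{1/2}$ and $\rho\le C\varepsilon^{2/3}$. By (6), its energy is at most
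$$CI\varepsilon^2\int_{\rho\le C\varepsilon^{2/3}}\frac{d^2r}{\rho}\le CI\varepsilon^{8/3}.$$
Thus $W\le C(\sqrt I+I\varepsilon^{8/3})$.

*Fixed point.* By (3), the right sides of (19) have total size at most $C_1(I^{-1/4}+\varepsilon^{4/3})$, with $C_1$ independent of $I$ and $\varepsilon$. For $\varepsilon=2C_1I^{-1/4}$ and large $I$, the convex set is mapped into itself.

This set is compact when $w$ is given the uniform norm. The map is continuous in that norm, because uniform convergence of the coefficients in (1) implies $L^2$ convergence of $\nabla u$. Schauder's theorem [15] gives a solution with
$$\|A-A_0\|_{H^2}+|s|+|\mu-2|=O(I^{-1/4}),\qquad W\le C\sqrt I.$$
For $\theta=0$ one can restrict to functions odd in $X$ and in $Y$, and then $s=0$.

*Bounded cells.* Step 3 now applies, so (12) holds. Hence $H-\mu$, with Dirichlet conditions, is positive on discs below a fixed radius $\rho_0$. It therefore obeys the maximum principle on their open subsets. As in Step 3, choose a circle of radius between $\rho_0/2$ and $\rho_0$ about a vertex, on which $A-A_0$ is small in $C^1$. On this circle, $\{A\le0\}$ consists of two opposite arcs.

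In the closed disc, the component of $\{A\le0\}$ containing the vertex must reach the circle. Otherwise it would lie in an open subset of the disc with $A>0$ on its boundary, and the strong maximum principle would give $A>0$ at the vertex. By evenness, the component reaches both arcs.

Outside the discs, $A<0$ on the diagonals of the negative cells of $A_0$, by uniform convergence. These diagonals and the components just found form a net in $\{A\le0\}$ with uniformly bounded meshes. The positive cells of $A$ are therefore uniformly bounded, and the negative cells are their translates. ∎
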